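# Isoperimetric inequalities for the spectrum of concentration operators in several complex variables, and their stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the shape of a set $\Omega\subset\mathbb C^d$ affects the whole spectrum of its concentration operator $T_\Omega$ on the Bargmann–Fock space. We prove that, in every dimension and for every volume, balls are the only maximizers of $\operatorname{Tr}\Phi(T_\Omega)$ whenever $\Phi$ is non-linear and $\Phi'$ is operator monotone. The deficit controls the square of the Fraenkel asymmetry, and this exponent is sharp. In particular, balls maximize the Schatten norms with $1<p\le2$, and they minimize the entanglement entropy of the lowest Landau level and the hole probability of the Ginibre process. Some restriction on $\Phi$ is necessary: for $d\ge2$, the isoperimetric inequality for Schatten norms is false for every large finite $p$, although it holds for $p=\infty$.

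## 1. Introduction

Let $\mathcal F^2(\mathbb C^d)$ be the space of entire functions with $\|f\|^2=\int|f(z)|^2e^{-\pi|z|^2}dz<\infty$. Its normalized reproducing kernels are $k_z(w)=e^{\pi w\cdot\bar z-\pi|z|^2/2}$, and $P_z$ denotes the orthogonal projection onto $\mathbb Ck_z$. Let $\mathcal D$ be the set of integrable functions $F:\mathbb C^d\to[0,1]$. We identify a set of finite measure with its indicator function.

**Definition 1.1.** The *concentration operator* of $F\in\mathcal D$ is
$$T_F=\int_{\mathbb C^d}F(z)P_z\,dz .$$

This operator satisfies $0\le T_F\le I$ and $\operatorname{Tr}T_F=\int F$. For a set, $\langle T_\Omega f,f\rangle=\int_\Omega|f|^2e^{-\pi|z|^2}$. We write $F^*$ for the symmetric decreasing rearrangement of $F$, so $\Omega^*$ is the centred ball with the volume of $\Omega$.

The first eigenvalue of $T_\Omega$ measures how much a single function can concentrate on $\Omega$. For homogeneous polynomials of degree $N$, the corresponding extremal problem is solved by the Lieb–Solovej inequality [LS16], and García-Ferrero and Ortega-Cerdà [GFOC26] proved its stability for small sets. As $N\to\infty$, their estimates yield the stability, first proved in [GGRT], of the following theorem.

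**Theorem 1.2** ([NT22]). *If $0<|\Omega|<\infty$ and $\|f\|=1$, then $\langle T_\Omega f,f\rangle\le\|T_{\Omega^*}\|$. Equality holds if and only if, for some $c\in\mathbb C^d$, $\Omega=\Omega^*+c$ up to a null set and $f$ is a multiple of $k_c$.*

The remaining eigenvalues measure how many orthogonal functions can concentrate on $\Omega$ at once. Nicola and Riccardi [NR] proved a sharp quantitative isoperimetric inequality for the Hilbert–Schmidt norm of $T_\Omega$, and raised the problem for the other Schatten norms $\|\cdot\|_p$. In one variable, Abreu recently obtained the following; see [Abr26b] for polynomials.

**Theorem 1.3** ([Abr26a]). *Let $d=1$ and $r\in\mathbb N$. The sum of the $r$ largest eigenvalues of $T_\Omega$ is at most the corresponding sum for $T_{\Omega^*}$.*

This can also be deduced from the majorization theorems for one bosonic mode in [DPTG16, DP18]. It implies that discs maximize $\operatorname{Tr}\Phi(T_\Omega)$ for every convex $\Phi$ with $\Phi(0)=0$.

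For $d\ge2$, to our knowledge, the only Schatten norms that had been treated are $p=2$, $p=\infty$ and the trivial case $p=1$. The eigenvalue sums cannot be used, because Theorem 1.3 is false there (Theorem 1.7). Reflection arguments are not available either, since reflections in real hyperplanes are neither holomorphic nor antiholomorphic.

### 1.1. Main results

**Definition 1.4.** A non-linear function $\Phi:[0,1)\to\mathbb R$ is *admissible* if $\Phi(0)=0$, $\Phi(t)=O(t^\gamma)$ as $t\to0$ for some $\gamma>0$, and $\Phi'$ is operator monotone on $(0,1)$.

The main examples are
$$t^p\ \ (1<p\le2),\qquad -t^p\ \ (0<p<1),\qquad t\log t,\qquad(1-t)\log(1-t),$$
and $-\log(1+\tau t)$ with $\tau\ge-1$, $\tau\ne0$. Admissible functions are convex, so $\operatorname{Tr}\Phi(T_F)$ is well defined in $[-\infty,\infty)$. It is finite when $F$ is a ball.

**Theorem 1.5.** *Let $d\in\mathbb N$ and let $\Phi$ be admissible. For every $F\in\mathcal D$,*
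$$\operatorname{Tr}\Phi(T_F)\le\operatorname{Tr}\Phi(T_{F^*}).$$
*If the right-hand side is finite, equality holds only when $F$ is a translate of $F^*$.*

We measure the distance from a set to the balls by its *Fraenkel asymmetry*
$$\mathcal A(\Omega)=\inf_{c\in\mathbb C^d}\frac{|\Omega\,\triangle\,(\Omega^*+c)|}{|\Omega|}.$$

**Theorem 1.6.** *Let $d\in\mathbb N$ and $v>0$, and let $\Phi$ be admissible. There is $C=C(d,v,\Phi)$ such that every measurable $\Omega\subset\mathbb C^d$ with $|\Omega|=v$ satisfies*
$$\mathcal A(\Omega)^2\le C\big(\operatorname{Tr}\Phi(T_{\Omega^*})-\operatorname{Tr}\Phi(T_\Omega)\big).$$

The exponent $2$ is optimal; see Section 6.1.

**Theorem 1.7.** *Let $d\ge2$. There is $p_0=p_0(d)$ such that, for every $p\in[p_0,\infty)$, some bounded set $\Omega\subset\mathbb C^d$ satisfies*
$$\|T_\Omega\|_p>\|T_{\Omega^*}\|_p .$$
*For these sets, the sum of the two largest eigenvalues of $T_\Omega$ also exceeds that of $T_{\Omega^*}$.*

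**Remark 1.8.** The key step is Proposition 3.1. It shows that $\operatorname{Tr}\Phi(T_F)$ can only increase when the operators attached to parallel complex slices of $F$ are replaced by commuting ones with the same eigenvalues. The link between operator monotonicity of $\Phi'$ and supermodularity of trace functionals goes back to [AHP10, FG13], and related alignment problems for tensor products appear in [AK24]. For stability we use concentration-compactness [Lio84] and the second-variation scheme of [Chr17, FL21]. The spectral gap which that scheme requires is Lemma 4.2.

### 1.2. Other reformulations

The *entanglement entropy* of $\Omega$ in the filled lowest Landau level is
$$S(\Omega)=-\operatorname{Tr}\big[T_\Omega\log T_\Omega+(I-T_\Omega)\log(I-T_\Omega)\big].$$
For large smooth sets it is asymptotically proportional to the perimeter; see [CE20] for this area law in the Kähler setting.

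The *Ginibre process* in $\mathbb C^d$ is the determinantal point process with kernel $\langle k_w,k_z\rangle$. Its number $n(\Omega)$ of points in $\Omega$ satisfies $\mathbb E(1+\tau)^{n(\Omega)}=\det(I+\tau T_\Omega)$ [HKPV, Section 4.5]. The examples after Definition 1.4 therefore give the following.

**Corollary 1.9.** *In every dimension, among sets of a given volume, balls are the only*

1. *maximizers of $\|T_\Omega\|_p$ for $1<p\le2$, and minimizers of $\|T_\Omega\|_p$ for $0<p<1$;*
2. *minimizers of $S(\Omega)$;*
3. *minimizers of the hole probability $\mathbb P(n(\Omega)=0)$, and of $\mathbb E\,e^{t\,n(\Omega)}$ for each real $t\ne0$.*

*In each case the deficit is at least a positive constant times $\mathcal A(\Omega)^2$.*

By duality, part 1 is a sharp concentration inequality for orthonormal systems $\{f_j\}$. For $1<p\le 2$ and $\nu_j\ge0$,
$$\sum_j\nu_j\int_\Omega|f_j|^2e^{-\pi|z|^2}dz\le\|T_{\Omega^*}\|_p\,\|\nu\|_{\ell^{p'}} .$$

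### 1.3. Organization of the article

Section 2 reduces the problem to a one-parameter family of functions $\Phi$. Section 3 develops the symmetrization, and Section 4 studies almost-maximizers. The main results are proved in Section 5. Section 6 treats sharpness and returns to homogeneous polynomials.

## 2. Notation and preliminaries

We fix $v>0$ and only consider symbols with $\int F\le v$. By Theorem 1.2 and the bathtub principle, their operators, in dimensions at most $d$, have norm at most some $\Lambda=\Lambda(d,v)<1$. Translations and unitary rotations of $F$ change $T_F$ by a unitary conjugation. Moreover,
$$\|T_F-T_{F'}\|_1\le\|F-F'\|_{L^1}.$$

We use the coordinates $z=\sqrt{s/\pi}\,\omega$ with $|\omega|=1$. Then $dz=\frac{s^{d-1}}{(d-1)!}\,ds\,d\sigma(\omega)$, where $\sigma$ is the invariant probability measure on the sphere. Put $\psi_j(s)=e^{-s}s^j/j!$, and $\psi_j=0$ for $j<0$.

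The ball $B=\{s<b\}$ has volume $b^d/d!$. On homogeneous polynomials of degree $j$, the operator $T_B$ is multiplication by
$$\beta_j=\int_0^b\psi_{j+d-1}(s)\,ds=\sum_{i\ge j+d}\psi_i(b).\tag{2.1}$$
By the layer-cake formula, every non-zero radial non-increasing symbol also acts on degree $j$ by a scalar, and these scalars strictly decrease to $0$.

If a bounded operator $Z$ acts on degree $j$ by the scalar $a_j$, then
$$\langle Zk_z,k_z\rangle=\sum_ja_j\psi_j(s),\qquad\frac{d}{ds}\langle Zk_z,k_z\rangle=-\sum_j(a_j-a_{j+1})\psi_j(s).\tag{2.2}$$

For $\tau\ge-1$, define
$$\Phi_\tau(t)=\int_0^t\frac{x\,dx}{1+\tau x},\qquad G_\tau(F)=\operatorname{Tr}\Phi_\tau(T_F).$$
Note that $0\le\Phi_\tau(t)\le Ct^2$ on $[0,\Lambda]$.

**Lemma 2.1.** *For every admissible $\Phi$ there is a non-zero positive measure $\nu$ on $[-1,\infty)$ such that, for all $F\in\mathcal D$ with $\int F=v$,*
$$\operatorname{Tr}\Phi(T_F)=\frac v\Lambda\Phi(\Lambda)-\int\Big[\frac v\Lambda\Phi_\tau(\Lambda)-G_\tau(F)\Big]d\nu(\tau).$$
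*The integrand is non-negative.*

*Proof.* Loewner's theorem [Bha97, Chapter V] gives
$$\Phi''(t)=\alpha t^{-2}+\int(1+\tau t)^{-2}d\nu(\tau),\qquad\alpha\ge0 .$$
Since $\Phi$ is bounded near $0$, we have $\alpha=0$. Integrating against the Green function of $[0,\Lambda]$ yields
$$\tfrac t\Lambda\Phi(\Lambda)-\Phi(t)=\int\big[\tfrac t\Lambda\Phi_\tau(\Lambda)-\Phi_\tau(t)\big]d\nu(\tau),\qquad0\le t\le\Lambda,$$
with a non-negative integrand. Now sum over the eigenvalues of $T_F$. ∎

Until Section 5 we fix $\tau$ and write $G=G_\tau$, in any dimension. Positive constants $c,C$ may depend on $\tau$, $d$ and $v$.

**Lemma 2.2.** *Let $X,Y$ be self-adjoint operators with spectra in $[0,\Lambda]$. Put $H=Y-X$ and $R_X=(I+\tau X)^{-1}$.*

(a) *We have $\Phi_\tau'(Y)-\Phi_\tau'(X)=R_YHR_X$. If $H\ge0$, this operator is at least $c\,R_YHR_Y$.*

(b) *If $X$ and $Y$ are of trace class, then $h(u)=\operatorname{Tr}\Phi_\tau(X+uH)$ satisfies, for $u\in[0,1]$,*
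$$h'(u)=\operatorname{Tr}\big[\Phi_\tau'(X+uH)H\big],\qquad h''(u)=\operatorname{Tr}\big[(R_{X+uH}H)^2\big]\ge c\|H\|_2^2,$$
*and $|h'''(u)|\le C\|H\|_1^3$.*

*Proof.* The identity in (a) follows from $Y(I+\tau X)-(I+\tau Y)X=H$. Set $W=R_Y^{1/2}HR_Y^{1/2}$. The operator $I-\tau W=R_Y^{1/2}(I+\tau X)R_Y^{1/2}$ lies between $cI$ and $CI$. Hence, if $H\ge0$,
$$R_YHR_X=R_Y^{1/2}W(I-\tau W)^{-1}R_Y^{1/2}\ge C^{-1}R_YHR_Y .$$

For $\tau\ne0$, part (b) follows by differentiating
$$\operatorname{Tr}\Phi_\tau(X)=\tau^{-1}\operatorname{Tr}X-\tau^{-2}\log\det(I+\tau X).$$
For $\tau=0$ it is immediate. ∎

In particular, $G$ is monotone and Lipschitz in $L^1$, and
$$G(F')-G(F)\ge\int Q_F\,(F'-F)+c\|T_{F'}-T_F\|_2^2,\qquad Q_F(z):=\langle\Phi_\tau'(T_F)k_z,k_z\rangle .\tag{2.3}$$
By part (a), $0\le Q_F\le Q_{F'}$ whenever $F\le F'$.

## 3. On the symmetrization along complex lines

Write $z=(\zeta,w)\in\mathbb C\times\mathbb C^{d-1}$, where $\mathbb C^0$ is a point. Then $\mathcal F^2(\mathbb C^d)=\mathcal F^2(\mathbb C)\otimes\mathcal F^2(\mathbb C^{d-1})$, and
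$$T_F=\int A_w\otimes P_w\,dw,\qquad A_w:=T_{F(\cdot,w)} .$$

Let $\lambda_1(w)\ge\lambda_2(w)\ge\cdots$ be the eigenvalues of $A_w$. Each $\lambda_r$ is a symbol on $\mathbb C^{d-1}$, and $\sum_r\int\lambda_r=\int F$. Put $\delta_r=\lambda_r-\lambda_{r+1}$. Where $\delta_r(w)>0$, let $\Pi_r(w)$ be the rank $r$ projection onto the first $r$ eigenvectors of $A_w$; elsewhere let it be $0$. These objects are measurable in $w$, and $A_w=\sum_r\delta_r(w)\Pi_r(w)$.

### 3.1. Alignment of the slices

**Proposition 3.1.** *For $F\in\mathcal D$,*
$$\sum_{r\ge1}G(\lambda_r)-G(F)\ge c\,\mathcal R(F)\ge0,$$
*where, with $R_u=(I+\tau T_{\lambda_2+u\delta_1})^{-1}$,*
$$\mathcal R(F)=\int_0^1u\iint\delta_1(w)\delta_1(w')\operatorname{Tr}\big[(I-\Pi_1(w))\Pi_1(w')\big]\,|\langle R_uk_w,k_{w'}\rangle|^2\,dw\,dw'\,du .$$

*Proof.* Let $X_r=\int\delta_r(w)\,\Pi_r(w)\otimes P_w\,dw$, so that $T_F=\sum_rX_r$ in trace norm. We use two properties of $X_r$:
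$$0\le X_r\le I\otimes T_{\delta_r},\qquad\operatorname{Tr}[(I\otimes Z)X_r]=r\operatorname{Tr}[ZT_{\delta_r}]\quad\text{for bounded }Z.\tag{3.1}$$

We build up $T_F$ by adding the $X_r$ in *decreasing* order of $r$. For $u\in[0,1]$, put
$$X_{r,u}=uX_r+\sum_{j>r}X_j,\qquad Y_{r,u}=I\otimes T_{\lambda_{r+1}+u\delta_r}.$$
Telescoping and Lemma 2.2(b) give
$$G(F)=\sum_r\int_0^1\operatorname{Tr}\big[\Phi_\tau'(X_{r,u})X_r\big]\,du .\tag{3.2}$$

The numbers $G(\lambda_r)$ decrease to $0$. By the same lemma and the second property in (3.1),
$$\sum_rG(\lambda_r)=\sum_rr\big(G(\lambda_r)-G(\lambda_{r+1})\big)=\sum_r\int_0^1\operatorname{Tr}\big[\Phi_\tau'(Y_{r,u})X_r\big]\,du .\tag{3.3}$$

The first property in (3.1) gives $X_{r,u}\le Y_{r,u}$. By Lemma 2.2(a), each term of (3.2) is therefore at most the corresponding term of (3.3).

For $r=1$ we have, more precisely,
$$Y_{1,u}-X_{1,u}\ge u\int\delta_1(w)\,(I-\Pi_1(w))\otimes P_w\,dw .$$
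Also $(I+\tau Y_{1,u})^{-1}=I\otimes R_u$. The lower bound in Lemma 2.2(a) then shows that the two terms with $r=1$ differ by at least $c\,\mathcal R(F)$. ∎

### 3.2. Rearrangement of the slices

Let $F^\sharp(\cdot,w)$ be the symmetric decreasing rearrangement of $F(\cdot,w)$ in $\mathbb C$.

**Proposition 3.2.** *We have $G(F)\le G(F^\sharp)$. Equality implies $F(\zeta,w)=F^\sharp(\zeta-\zeta_0,w)$ almost everywhere, for some $\zeta_0\in\mathbb C$.*

*Proof.* Let $\lambda_r^\sharp(w)$ be the eigenvalues of the slices of $F^\sharp$. The corresponding eigenvector is $\zeta^{r-1}$, for every $w$. Hence $T_{F^\sharp}=\bigoplus_rT_{\lambda_r^\sharp}$ and $G(F^\sharp)=\sum_rG(\lambda_r^\sharp)$.

Applying Theorem 1.3 to the superlevel sets of $F(\cdot,w)$ and integrating over the levels gives
$$m_r:=\sum_{j\le r}(\lambda_j^\sharp-\lambda_j)\ge0 .$$
The functions $q_r=Q_{\lambda_r}$ are non-negative and decrease with $r$. Summation by parts yields
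$$\sum_{r\le n}q_r(\lambda_r^\sharp-\lambda_r)=\sum_{r<n}(q_r-q_{r+1})m_r+q_nm_n\ge0 .$$
Apply (2.3) to each pair $\lambda_r,\lambda_r^\sharp$, sum over $r\le n$, and let $n\to\infty$. Together with Proposition 3.1, this gives
$$G(F^\sharp)-G(F)\ge c\,\mathcal R(F)+c\,\|T_{\lambda_1^\sharp}-T_{\lambda_1}\|_2^2 .\tag{3.4}$$

Suppose that the left-hand side vanishes. Then $\int\lambda_1=\int\lambda_1^\sharp$. Since $\lambda_1\le\lambda_1^\sharp$, the two functions agree almost everywhere.

Take $w$ with $\lambda_1(w)=\lambda_1^\sharp(w)>0$. A first eigenvector of $A_w$ gives equality in Theorem 1.2 for almost every superlevel set of $F(\cdot,w)$ of positive measure. So $F(\cdot,w)$ is radial and non-increasing about some point $\zeta_0(w)$. In particular, $\delta_1(w)>0$ and $\Pi_1(w)=P_{\zeta_0(w)}$, whence
$$\operatorname{Tr}\big[(I-\Pi_1(w))\Pi_1(w')\big]=1-e^{-\pi|\zeta_0(w)-\zeta_0(w')|^2}.\tag{3.5}$$

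The function $\langle R_uk_w,k_{w'}\rangle$ is real analytic in $(w,w')$ and positive on the diagonal, so it is non-zero almost everywhere. Thus $\mathcal R(F)=0$ forces $\zeta_0(w)$ to be constant almost everywhere on $\{\lambda_1>0\}$. ∎

By unitary invariance, Proposition 3.2 holds for symmetrization along every complex direction.

### 3.3. Passage to radial symbols

**Lemma 3.3.** *If $F\ne0$ and $G(F^\sharp)=G(F)$ for every complex direction, then $F$ is a translate of $F^*$.*

*Proof.* For every unit vector $e$, Proposition 3.2 shows that $F$ is invariant under the rotations about some complex hyperplane $L_e$ orthogonal to $e$.

The maximum points of $F*e^{-\pi|\cdot|^2}$ form a non-empty compact set that is invariant under all these rotations. Its circumcentre therefore lies in every $L_e$. Take this point as the origin, so that $F=F^\sharp$ in every direction.

Every unitary matrix is a product of $d$ such rotations, so $F(z)=\chi(|z|)$. Finally, $\chi\big(\sqrt{|\zeta|^2+|w|^2}\big)$ is non-increasing in $|\zeta|$ for almost every $w$. Letting $w\to0$ shows that $\chi$ is non-increasing. ∎

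**Lemma 3.4.** *Let $F_1,F_2\in\mathcal D$ be radial and non-increasing, with $F_1\neq0$. Suppose that*
$$M(s):=\int_{\pi|z|^2<s}(F_2-F_1)\ge0\quad\text{for all }s>0 .$$
*Then $G(F_1)\le G(F_2)$, with equality only if $F_1=F_2$.*

*Proof.* By (2.2), $Q=Q_{F_1}$ is a function of $s$ with $Q'<0$ and $Q(\infty)=0$. Hence (2.3) gives
$$G(F_2)-G(F_1)\ge\int_0^\infty(-Q')M\,ds .$$
The right-hand side is positive unless $M\equiv0$. ∎

**Proposition 3.5.** *For $F\in\mathcal D$ we have $G(F)\le G(F^*)$, with equality only for translates of $F^*$. If $B$ is a ball with $|B|=\int F$, then $G(F)\le G(B)$, with equality only for translates of $B$.*

*Proof.* Assume $F\ne0$. Let $B_\rho$ be a large centred ball, and let $\mathcal C_\rho$ consist of the functions $H$ such that
$$0\le H\le\mathbf 1_{B_\rho},\qquad\int_EH\le\int_{E^*}F^*\quad\text{for all }E\text{ of finite measure}.$$
This class is weak-$*$ compact, contains $F\mathbf 1_{B_\rho}$, and is preserved by symmetrization in every direction.

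The map $z\mapsto P_z$ is uniformly continuous in trace norm. Hence $H\mapsto T_H$ is continuous from $\mathcal C_\rho$, with the weak-$*$ topology, to the trace class. So $G$ has a maximizer $H\ne0$ in $\mathcal C_\rho$.

By Proposition 3.2 and Lemma 3.3, $H$ is a translate of $H^*$. Lemma 3.4 then gives
$$G(F\mathbf 1_{B_\rho})\le G(H^*)\le G(F^*),$$
and we let $\rho\to\infty$.

If $G(F)=G(F^*)$, then $G(F)\le G(F^\sharp)\le G(F^*)$ forces equality in every direction, and Lemma 3.3 applies. The last assertion follows from Lemma 3.4 with $F_1=F^*$ and $F_2$ the centred ball. ∎

## 4. On the almost-maximizers

In this section, $B=\{s<b\}$ has volume $v$.

### 4.1. Compactness

**Lemma 4.1.** *Suppose that $|\Omega_n|=v$ and $G(\Omega_n)\to G(B)$. Then, along a subsequence and after translations, $|\Omega_n\triangle B|\to0$.*

*Proof.* Let $g(x)$ be the value of $G$ on a ball of volume $x$. If $F_1+F_2\in\mathcal D$ and $X_i=T_{F_i}$, Lemma 2.2 gives
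$$\begin{aligned}G(F_1+F_2)-G(F_1)-G(F_2)&=\int_0^1\operatorname{Tr}\big[(\Phi_\tau'(X_2+uX_1)-\Phi_\tau'(uX_1))X_1\big]du\\&=\int_0^1\operatorname{Tr}\big[R_{X_2+uX_1}X_2X_1R_{uX_1}\big]du .\end{aligned}\tag{4.1}$$
This quantity lies between $0$ and $C\|X_2X_1\|_1$. Taking two disjoint balls and using Proposition 3.5, we obtain
$$g(x)+g(v-x)<g(v),\qquad0<x<v.\tag{4.2}$$

Next,
$$G(\Omega_n)\le C\operatorname{Tr}T_{\Omega_n}^2\le Cv\sup_{z_0}\int_{\Omega_n}e^{-\pi|z-z_0|^2}dz .$$
After translating and passing to a subsequence, $\mathbf 1_{\Omega_n}$ therefore converges weak-$*$ to some $F$ with $x=\int F>0$.

Choose $\rho_n\to\infty$ so slowly that $\Omega_n'=\Omega_n\cap B_{\rho_n}$ satisfies $T_{\Omega_n'}\to T_F$ in trace norm. The operators of $\Omega_n''=\Omega_n\setminus\Omega_n'$ tend strongly to $0$, so $\|T_{\Omega_n''}T_{\Omega_n'}\|_1\to0$. By (4.1) and Proposition 3.5,
$$g(v)\le G(F)+g(v-x)\le g(x)+g(v-x).$$
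Now (4.2) forces $x=v$ and $G(F)=g(v)$. So $F$ is a translate of $B$, say $F=B$. Then $|\Omega_n\cap B|\to v$, as required. ∎

### 4.2. The second variation at the ball

From now on write $\psi_j=\psi_j(b)$, and set
$$\theta_j=(1+\tau\beta_j)^{-1},\qquad J=\frac{b^{d-1}}{(d-1)!}.$$
By (2.1),
$$\beta_j-\beta_{j+1}=\psi_{j+d},\qquad\Phi_\tau'(\beta_j)-\Phi_\tau'(\beta_i)=(\beta_j-\beta_i)\theta_i\theta_j.\tag{4.3}$$
By (2.2), $Q=Q_B$ is a strictly decreasing function of $s$, and
$$\kappa:=-Q'(b)=\sum_{j\ge0}\psi_j\psi_{j+d}\,\theta_j\theta_{j+1}.$$

Let $K(z,z')=|\langle(I+\tau T_B)^{-1}k_z,k_{z'}\rangle|^2$, which is bounded and continuous. If $|\Omega|=v$ and $f=\mathbf 1_\Omega-\mathbf 1_B$, then $\int f=0$, and Lemma 2.2(b) gives
$$G(B)-G(\Omega)=\int|Q-Q(b)|\,|f|-\frac12\iint K(z,z')f(z)f(z')+O(\|f\|_{L^1}^3).\tag{4.4}$$

Let $\mathcal K$ be the compact operator on $L^2(\sigma)$ whose kernel is the restriction of $JK$ to $\partial B\times\partial B$, namely
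$$J\,\Big|\sum_j\psi_j\theta_j(\omega\cdot\bar\omega')^j\Big|^2 .$$
Recall that $L^2(\sigma)=\bigoplus\mathcal H_{m,n}$, where $\mathcal H_{m,n}$ consists of the harmonic polynomials of bidegree $(m,n)$ [Rud, Chapter 12].

**Lemma 4.2.** *There is $\kappa'\in[0,\kappa)$ such that $\mathcal K\le\kappa'$ on $\bigoplus_{m+n\ge2}\mathcal H_{m,n}$.*

*Proof.* *Step 1: The eigenvalues.* For $Y\in\mathcal H_{m,n}$, the mean value property gives
$$\int e^{\pi(z\cdot\bar w+\bar z\cdot w)}Y(w)e^{-\pi|w|^2}dw=e^{\pi|z|^2}Y(z).$$
Compare terms of equal bidegree in $z$ and use polar coordinates. For $j\ge0$ we get
$$\int(\omega\cdot\bar\omega')^{j+m}(\bar\omega\cdot\omega')^{j+n}\,Y(\omega')\,d\sigma(\omega')=\frac{(d-1)!\,(j+m)!\,(j+n)!}{j!\,(j+m+n+d-1)!}\,Y(\omega),$$
while all other pairs of exponents give $0$. So $\mathcal K$ acts on $\mathcal H_{m,n}$ as the scalar
$$\mu_{m,n}=\mu_{n,m}=\sum_{j\ge0}\psi_j\,\psi_{j+m+n+d-1}\,\theta_{j+m}\theta_{j+n}.$$
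In particular $\mu_{1,0}=\kappa$. Since $\mathcal K$ is compact, it suffices to prove $\mu_{m,n}<\kappa$ whenever $m+n\ge2$ and $\mathcal H_{m,n}\neq0$.

We have $\psi_j\psi_i<\psi_{j+1}\psi_{i-1}$ for $i>j+1$. A termwise comparison then gives $\mu_{m,n}<\mu_{m-1,n-1}$ for $m,n\ge1$. It remains to treat $\mu_{m,0}$ for $m\ge2$, and $\mu_{1,1}$ for $d\ge2$.

*Step 2: The eigenvalue $\mu_{m,0}$.* Let $\eta_i=\psi_i/(\psi_{i-m+1}+\dots+\psi_i)$. This sequence is strictly decreasing for $i\ge0$, because
$$\frac1{\eta_i}=\sum_{l=0}^{m-1}\frac{i(i-1)\cdots(i-l+1)}{b^l}.$$
Telescoping (4.3) gives
$$(\psi_{j+d}+\dots+\psi_{j+m+d-1})\,\theta_j\theta_{j+m}=\sum_{i=j}^{j+m-1}\psi_{i+d}\,\theta_i\theta_{i+1}.$$
Consequently,
$$\mu_{m,0}=\sum_{i\ge0}\psi_{i+d}\,\theta_i\theta_{i+1}\sum_{j=i-m+1}^{i}\psi_j\,\eta_{j+m+d-1}.$$
In the inner sum $j+m+d-1>i$, so that sum is less than $\eta_i(\psi_{i-m+1}+\dots+\psi_i)=\psi_i$. Hence $\mu_{m,0}<\kappa$.

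*Step 3: The eigenvalue $\mu_{1,1}$.* Consider the sheared balls
$$\Omega_\varepsilon=\{(\zeta+\varepsilon w_1,w):(\zeta,w)\in B\}.$$
They satisfy $\Omega_\varepsilon^\sharp=B$, and their slices are discs centred at $\varepsilon w_1$. The functions $\lambda_r$ do not depend on $\varepsilon$. By (3.4) and (3.5),
$$G(B)-G(\Omega_\varepsilon)\ge c\,\varepsilon^2\quad\text{for small }\varepsilon .$$

On the other hand, $\Omega_\varepsilon=\{s<b+\varepsilon\phi(\omega)+O(\varepsilon^2)\}$ with $\phi=2b\operatorname{Re}(\omega_1\bar\omega_2)\in\mathcal H_{1,1}$. So (4.4) gives
$$G(B)-G(\Omega_\varepsilon)=\tfrac12J(\kappa-\mu_{1,1})\|\phi\|_{L^2(\sigma)}^2\,\varepsilon^2+o(\varepsilon^2).$$
Therefore $\mu_{1,1}<\kappa$. ∎

## 5. Proof of the main results

*Proof of Theorem 1.5.* Apply Lemma 2.1 to $F$ and $F^*$, and use Proposition 3.5 for each $\tau$. This gives the inequality. If $\operatorname{Tr}\Phi(T_{F^*})$ is finite, we obtain moreover
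$$\operatorname{Tr}\Phi(T_{F^*})-\operatorname{Tr}\Phi(T_F)=\int\big(G_\tau(F^*)-G_\tau(F)\big)\,d\nu(\tau).\tag{5.1}$$
Unless $F$ is a translate of $F^*$, the integrand is positive for every $\tau$. ∎

*Proof of Theorem 1.6.* *Step 1: Reduction.* Let $c(\tau)\ge0$ be the largest constant such that
$$G_\tau(B)-G_\tau(\Omega)\ge c(\tau)\,\mathcal A(\Omega)^2\quad\text{whenever }|\Omega|=v .$$
As an infimum of continuous functions of $\tau$, it is Borel measurable. By (5.1), it suffices to show that $c(\tau)>0$ for each $\tau$.

Fix $\tau$, and suppose instead that there are sets $\Omega_n$ of volume $v$ with
$$\Delta_n:=G(B)-G(\Omega_n)<\mathcal A(\Omega_n)^2/n .$$
By Lemma 4.1 we may assume that $|\Omega_n\triangle B|\to0$.

*Step 2: Centring.* The functions $z_0\mapsto\int_{\Omega_n}e^{-\pi|z-z_0|^2}dz$ converge uniformly to $\langle T_Bk_{z_0},k_{z_0}\rangle$. By (2.2), the limit is strictly decreasing in $|z_0|$. After translations tending to $0$, we may therefore assume that each of them has a maximum at the origin. Then $f_n=\mathbf 1_{\Omega_n}-\mathbf 1_B$ satisfies
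$$\int f_n=0,\qquad\int f_n(z)\,z\,e^{-\pi|z|^2}dz=0.\tag{5.2}$$
Put $\varepsilon_n=\|f_n\|_{L^1}$. We have $v\mathcal A(\Omega_n)\le\varepsilon_n\to0$, and hence $\Delta_n=o(\varepsilon_n^2)$.

*Step 3: Projection onto the sphere.* By (4.4), $\int|Q-Q(b)||f_n|=O(\varepsilon_n^2)$. Outside the shell $|s-b|\le\sqrt{\varepsilon_n}$ we have $|Q-Q(b)|\ge c\sqrt{\varepsilon_n}$. So the mass of $|f_n|$ outside this shell is $o(\varepsilon_n)$.

Define
$$\phi_n^\pm(\omega)=\int_{|s-b|\le\sqrt{\varepsilon_n}}f_n^\pm(s,\omega)\,ds,\qquad\phi_n=\phi_n^+-\phi_n^-,$$
and let $E_n=\|\phi_n^+\|^2+\|\phi_n^-\|^2$, with norms in $L^2(\sigma)$. Since $J\int(\phi_n^++\phi_n^-)\,d\sigma=\varepsilon_n+o(\varepsilon_n)$, we have $E_n\ge c\,\varepsilon_n^2$. Also $\|\phi_n\|^2\le E_n$.

*Step 4: Conclusion.* On each ray $0\le f_n^\pm\le1$, and $f_n^\pm$ is supported on one side of $s=b$. Hence $\int|s-b|f_n^\pm\,ds\ge\frac12(\phi_n^\pm)^2$, where the integral is over the shell. It follows that
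$$\int|Q-Q(b)||f_n|\ge\tfrac12J(\kappa-o(1))E_n .$$

By (5.2), the components of $\phi_n$ in $\mathcal H_{0,0}\oplus\mathcal H_{1,0}\oplus\mathcal H_{0,1}$ are $o(\varepsilon_n)$. The continuity of $K$ and Lemma 4.2 then give
$$\iint Kf_nf_n=J\langle\mathcal K\phi_n,\phi_n\rangle+o(\varepsilon_n^2)\le J\kappa'E_n+o(\varepsilon_n^2).$$

Inserting both estimates in (4.4), we find
$$\Delta_n\ge\tfrac12J(\kappa-\kappa'-o(1))E_n-o(\varepsilon_n^2)\ge c\,\varepsilon_n^2$$
for large $n$. This contradicts Step 2. ∎

*Proof of Theorem 1.7.* Let $\phi(\omega)=\varepsilon(|\omega_1|^2-1/d)$, which has mean zero. Since $d\ge2$, we can fix a small $\varepsilon>0$ such that
$$\gamma:=d\int|\omega_1|^2e^{-\phi}\,d\sigma=1-\varepsilon d\operatorname{Var}_\sigma(|\omega_1|^2)+O(\varepsilon^2)<1 .$$
Then fix $x>0$ with $e^{-\gamma x}>d\,e^{-x}$.

For large $b$, let $B=\{s<b\}$ and
$$\Omega=\{s<b+a+\phi(\omega)\},$$
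where $a=O(1/b)$ is chosen so that $|\Omega|=|B|$. The set $\Omega$ is invariant under rotation of each coordinate, so the monomials are eigenvectors of $T_\Omega$. Let $\alpha_0$ and $\alpha_1$ be the eigenvalues of $1$ and $z_1$. With $L_j(y)=\sum_{i<j+d}\psi_i(y)$, we have $1-\beta_j=L_j(b)$ and
$$1-\alpha_0=\int L_0(b+a+\phi)\,d\sigma,\qquad1-\alpha_1=d\int|\omega_1|^2L_1(b+a+\phi)\,d\sigma .$$

As $b\to\infty$, we have $L_{j+1}(b)/L_j(b)\sim b/(j+d)$. Also $L_j(b+y)/L_j(b)\to e^{-y}$ uniformly for bounded $y$. Therefore
$$1-\alpha_0=o(L_1(b)),\qquad1-\alpha_1\sim\gamma L_1(b).$$
In particular, $\alpha_0+\alpha_1>\beta_0+\beta_1$ for large $b$.

Given a large $p$, choose $b$ so that $L_1(b)=x/p$. Then $b\to\infty$ as $p\to\infty$, and
$$\operatorname{Tr}T_\Omega^p\ge\alpha_0^p+\alpha_1^p\longrightarrow1+e^{-\gamma x}.$$
For the ball,
$$\operatorname{Tr}T_B^p\le1+d\,\beta_1^p+\beta_2^{p-1}\,\frac{b^d}{d!}\longrightarrow1+d\,e^{-x},$$
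because $(p-1)L_2(b)\sim xb/(d+1)$. By the choice of $x$, we have $\|T_\Omega\|_p>\|T_B\|_p$ for all large $p$. ∎

## 6. Further observations

### 6.1. Sharpness

Let $\Phi$ be admissible, with $\gamma\le1$ in Definition 1.4. Let $\Omega_\varepsilon$ be the image of $B$ under the map that multiplies $\operatorname{Re}z_1$ by $e^\varepsilon$ and $\operatorname{Im}z_1$ by $e^{-\varepsilon}$. Then $\mathcal A(\Omega_\varepsilon)\ge c\,\varepsilon$ for small $\varepsilon>0$.

Jensen's inequality in the basis of monomials, followed by the convexity of $\Phi$, gives
$$\operatorname{Tr}\Phi(T_B)-\operatorname{Tr}\Phi(T_{\Omega_\varepsilon})\le\int\big(q(s)-q(b)\big)(\mathbf 1_B-\mathbf 1_{\Omega_\varepsilon})\,dz,\qquad q(s)=\sum_j\Phi'(\beta_j)\psi_j(s).$$
Since $|\Phi'(t)|\le Ct^{\gamma-1}$ near $0$ and $\beta_j\ge\psi_{j+d}(b)$, the function $q$ is entire. The right-hand side is thus $O(\varepsilon^2)$. Hence the exponent $2$ in Theorem 1.6 cannot be lowered.

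### 6.2. Homogeneous polynomials

In the setting of [GFOC26], with $d\ge2$ and fixed degree $N\ge1$, the analogue of Theorem 1.5 cannot hold for caps of all sizes, even for $\Phi(t)=t^2$.

Indeed, passing to the complement replaces $T_\Omega$ by $I-T_\Omega$. If a cap of measure $1-\varepsilon$ maximized $\operatorname{Tr}T_\Omega^2$, its complement would be a maximizer among sets of measure $\varepsilon$. For these complements, $T_\Omega/\operatorname{Tr}T_\Omega$ tends, as $\varepsilon\to0$, to a normalized projection of rank $\binom{N+d-1}{N}>1$. For caps of measure $\varepsilon$ it tends to a projection of rank one. So the small caps give a strictly larger value, a contradiction.

### 6.3. What is left open

For $d\ge2$, our results do not decide the Schatten inequality in the range $2<p<p_0(d)$. They do not identify the maximizers at finite $N$, where Section 6.2 shows that the optimal shape must change with the volume. The constant in Theorem 1.6 is obtained by compactness and is not explicit.
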